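\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
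\newcommand{\fq}{{\mathfrak q}}
\newcommand{\TC}{{\mathfrak N}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Local Euler-Maclaurin expansion for singular functions]{Local asymptotic Euler-Maclaurin expansion for Riemann sums of singular functions over a semi-rational polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berline and Vergne expanded the Riemann sums of a smooth function on a semi-rational polyhedron into local terms attached to the faces. We extend their theorem to functions with power and logarithmic singularities along all the faces, with arbitrary complex exponents. The formula keeps its shape: the $\mu$-function of a transverse cone becomes a linear form on homogeneous functions, and the integrals over faces become finite parts. For anisotropic singularities the faces no longer suffice, and we prove an expansion indexed by finitely many intermediate scales. It applies to $f^s$ and $\e^{-tf}$ whenever the analytic function $f$ satisfies a Harnack inequality. For a general polynomial $f$, positive in the interior, we show that no expansion exists.
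\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fp\subset\R^d$ be a $d$-dimensional convex polyhedron which is \emph{semi-rational}, that is, whose facets have rational directions. This article concerns the behaviour, for large real $t$, of the Riemann sum
$$
\frac1{t^d}\sum_{x\in t\fp^\circ\cap\Z^d}h\Bigl(\frac xt\Bigr)
$$
of a compactly supported function $h$ which may be singular on the boundary of $\fp$. We sum over the interior $\fp^\circ$; the faces can be added one at a time.

The model is Navot's formula on a half-line \cite{Navot}. If $\varphi$ is a test function, $\Re s>-1$ and $h(x)=(x-b)^s\varphi(x)$, then
\begin{equation}\label{eq:navot}
\frac1t\sum_{x\in\Z,\ x>tb}h\Bigl(\frac xt\Bigr)\sim\int_b^\infty h(x)\,dx+\sum_{m\ge0}\frac{\zeta(-s-m,1-\{tb\})}{t^{s+m+1}}\,\frac{\varphi^{(m)}(b)}{m!},
\end{equation}
where $\zeta$ is the Hurwitz zeta function. For $s=0$ this is the Euler-Maclaurin expansion.

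In any dimension, for \emph{smooth} $h$, the main theorem of Berline and Vergne \cite[\S6]{BV} states that
\begin{equation}\label{eq:BV}
\sum_{x\in t\fp\cap\Z^d}h\Bigl(\frac xt\Bigr)\sim\sum_{\ff}\sum_{m\ge0}t^{\dim\ff-m}\int_\ff\mu(t\TC(\fp,\ff))_{[m]}\Bigl(\frac{\partial}{\partial x}\Bigr)h\;dm_\ff .
\end{equation}
Here $\ff$ runs over the faces and $\TC(\fp,\ff)$ is the transverse cone along $\ff$. The operator has order $m$ and differentiates only in the directions normal to $\ff$, for a chosen scalar product.

\bigskip

Our first result, Theorem \ref{th:main}, contains both (\ref{eq:navot}) and (\ref{eq:BV}). It applies to functions with \emph{conical singularities}. These include all products of a test function with complex powers and logarithms of the distances to the affine spans of the faces, of all dimensions. Along each face, such a function has an expansion into components $h_{\ff,\gamma}(y;z)$ which are homogeneous of degree $\gamma$ in the normal variable $z$, up to logarithms. We prove that
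\begin{equation}\label{eq:intro}
\sum_{x\in t\fp^\circ\cap\Z^d}h\Bigl(\frac xt\Bigr)\sim\sum_\ff\sum_\gamma t^{\dim\ff}\Pf_t\!\int_\ff\Bigl\langle\mu^\circ(t\TC(\fp,\ff)),h_{\ff,\gamma}\Bigl(y;\frac{\cdot}{t}\Bigr)\Bigr\rangle\,dm_\ff(y).
\end{equation}
The symbol $\Pf_t$ is a Hadamard finite part, and $\mu^\circ$ is a uniquely determined linear form which depends only on the transverse cone. The polyhedron need not be simple or bounded, $t$ is real, $h$ need not be integrable, and no resonance between the exponents is excluded.

For a function such as $(y+x^2)^s$ on a square, a formula indexed by the faces is no longer enough. Our second result, Theorem \ref{th:scales}, treats all smooth functions of monomials in $t$ and in the facet equations of a polytope. The expansion is then indexed by a finite set of \emph{scales}, and each coefficient is an explicit regularized sum-integral.

One would like to have an expansion for $h=f^s$ for \emph{every} analytic $f$ which is positive on $\fp^\circ$. We show that this is false, already for a polynomial on a square (Proposition \ref{prop:counter}). We also determine exactly the functions $f$ whose powers are covered by Theorem \ref{th:scales}: they are those which satisfy a Harnack inequality (Theorem \ref{th:harnack}). For these we also obtain the complete expansion of the sums of $\e^{-tf}$.

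\bigskip

The method of \cite{BV} rests on generating functions of cones, and these are not available for singular $h$. We prove (\ref{eq:intro}) by induction on the codimension. Over a cone, we subtract from the sum the terms of all the faces except the vertex. The difference is small on functions supported far from the vertex, so it has a limit on homogeneous functions, and this limit is $\mu^\circ$. For the second result, we write the lattice sum exactly as an integral over the space of scales, and we expand that integral.

\bigskip

The smooth case has been studied by Guillemin and Sternberg \cite{GS}, by Tate \cite{Tate}, who proved (\ref{eq:BV}) for lattice polytopes and integral $t$, and more recently in \cite{BCGGM}. Singular integrands have been studied in numerical analysis, on cubes and simplices. Vertex singularities were treated by Lyness \cite{Ly} and Lyness and Monegato \cite{LM}, edge singularities in the plane by Sidi \cite{Sidi}, and the planar full corner singularity by Lyness and de Doncker \cite{LD}. The closest work is that of Verlinden and Haegemans \cite{VH}, on homogeneous boundary singularities for a cube or a simplex in any dimension. Buchheit and Ke{\ss}ler \cite{BK} treat a point singularity for general lattices. We know of no earlier local formula for singular functions on a general polyhedron, and of no earlier result of the type of Theorem \ref{th:scales} for lattice sums.

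Several ideas are borrowed. The recursion which defines $\mu^\circ$ is modelled on that of \cite{BV07}; for its relation to the renormalization of conical zeta values, see \cite{GPZ}. The dyadic treatment of a vertex goes back to \cite{Ly}. For integrals, the analogue of Theorem \ref{th:scales} is the \emph{expansion by regions} of Beneke and Smirnov \cite{BS}, see \cite{SSS,Pol}, which is related to Melrose's push-forward theorem \cite{Mel}. The appendix proves the version which we need, by integrations by parts in the spirit of Nilsson and Passare \cite{NP}.

We do not characterize the analytic functions $f$ for which \emph{some} expansion of the sums of $f^s$ exists. The Harnack inequality is sufficient for this, but not necessary (Remark \ref{rem:notnec}).

\section{Notations and basic facts}

\subsection{Polyhedra, cones}
Let $V$ be a real vector space of dimension $d$, with a lattice $\Lambda$ and a Euclidean scalar product. If $L$ is a rational subspace, $V/L$ is identified with the orthogonal complement of $L$ and carries the projected lattice. Polyhedra are convex and semi-rational, and have dimension $d$ unless we say otherwise.

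For a face $\ff$ of $\fp$, we write $\ff^\circ$ for its relative interior, $\langle\ff\rangle$ for its affine span and $\lin\ff$ for the parallel subspace. The measure $dm_\ff$ is normalized by $\Lambda\cap\lin\ff$. The \emph{transverse cone} $\TC(\fp,\ff)$ is the projection to $V/\lin\ff$ of the supporting cone of $\fp$ along $\ff$. It is a pointed affine cone, and $\fc(\fp,\ff)$ denotes its translate with vertex $0$. The distance from $y\in\ff$ to the relative boundary of $\ff$ is $\delta_\ff(y)$; it is taken to be $1$ if the boundary is empty.

Each facet of $\fp$ has a \emph{primitive equation}: an affine function, positive on $\fp^\circ$, whose linear part is primitive in $\Lambda^*$. The \emph{gap} $\theta(\fp)\in\,]0,1]$ is the smallest positive value of these functions on $\Lambda$, or $1$ if there is no facet.

A \emph{system} for $\fp$ is a finite family $\ell=(\ell_1,\dots,\ell_N)$ of affine functions, positive on $\fp^\circ$, with $\fp=\{\ell_j\ge0\text{ for all }j\}$. It may be redundant. We let $J_\ff$ be the set of $j$ such that $\ell_j$ vanishes on $\ff$. The $\ell_j$ with $j\in J_\ff$ give a system of linear forms for $\fc(\fp,\ff)$, and the others give a system for $\ff$. We use multi-index notation, as in $\ell^s=\prod\ell_j^{s_j}$.

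\subsection{Sectors}\label{sub:sectors}
We make $[0,\infty]$ a compact manifold with boundary by means of the charts $r$ and $1/r$. Fix a smooth $\rho\ge0$ on it, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For $\lambda\in\R_{>0}^n$ and a permutation $\sigma$, consider $\prod_i\rho(\lambda_{\sigma(i)}/\lambda_{\sigma(i+1)})$. The sum of these products is at least $1$. Dividing by it, we get a partition of unity made of smooth functions of the ratios $\lambda_i/\lambda_j\in[0,\infty]$. On the support of each of them, after renumbering, $\lambda_i\le2^n\lambda_j$ for $i<j$. We call this the \emph{partition into sectors}.

\subsection{Functions with conical singularities}
Given a system, let $\omega(x)$ be the family of the numbers $\omega_{ij}=\ell_i/(\ell_i+\ell_j)$. Thus $\omega_{ij}$ is a coordinate for $\ell_i/\ell_j\in[0,\infty]$.

\begin{definition}
The space $\CC(\fp)$ of functions with \emph{conical singularities} consists of the finite sums of functions on $\fp^\circ$ of the form
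\begin{equation}\label{eq:conical}
\ell(x)^s\,(\log\ell(x))^k\,\Phi(x,\omega(x)),
\end{equation}
where $\ell$ is a system, $s\in\C^N$, $k\in\N^N$ and $\Phi\in C_c^\infty(V\times\R^{N\times N})$.

Such a sum is of \emph{type} $A\ge0$ if each weight $\prod_j\ell_j^{\Re s_j}(1+|\log\ell_j|)^{k_j}$ is $O(\delta_\fp^{-A})$ on bounded subsets of $\fp^\circ$. Its \emph{support} is the projection to $V$ of the supports of the $\Phi$. A family is \emph{bounded} if the data $(\ell,s,k)$ stay in a finite set and the $\Phi$ in a bounded subset of $C_c^\infty$.
\end{definition}

On bounded sets $\delta_\fp\le C\ell_j$, so every element has some type. Test functions have type $0$. The same definitions apply to a face, inside its affine span.

\begin{example}\label{ex:dist}
Let $E$ be an affine subspace defined by the vanishing of some of the $\ell_j$. In a sector where $\ell_i$ dominates the other equations of $E$, the quotient $\dist(x,E)/\ell_i(x)$ is a smooth positive function of $\omega$. Hence $\CC(\fp)$ is stable under multiplication by $\dist(x,E)^s$ and by $\log\dist(x,E)$.
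\end{example}

For a pointed cone $\fc$ with vertex $0$, let $\CH_\gamma(\fc)$ be the span of the functions
$$
\ell(z)^s(\log\ell(z))^kz^\alpha\,\Psi(\omega(z)),\qquad\textstyle\sum_js_j+|\alpha|=\gamma,
$$
where $\ell$ is a system of linear forms and $\Psi$ is smooth. Types and bounded families are defined as before. If $g\in\CH_\gamma(\fc)$, then $g(rz)$ is $r^\gamma$ times a polynomial in $\log r$ with coefficients in $\CH_\gamma(\fc)$. We put $\CH(\fc)=\bigoplus_\gamma\CH_\gamma(\fc)$ and $\CH(\{0\})=\C$.

\begin{lemma}\label{lem:normal}
Let $h\in\CC(\fp)$, let $\ff$ be a face and $\fc=\fc(\fp,\ff)$. For $y\in\ff^\circ$ and $z\in\fc^\circ$ there is a unique expansion
$$
h(y+rz)\sim\sum_\gamma h_{\ff,\gamma}(y;rz)\quad(r\to0^+),\qquad h_{\ff,\gamma}(y;\cdot)\in\CH_\gamma(\fc).
$$
If $h$ is the function (\ref{eq:conical}), $J=J_\ff$ and $J'$ is its complement, then $h_{\ff,\gamma}$ is a finite sum of terms
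\begin{equation}\label{eq:normal}
\ell_{J'}(y)^{s'}(\log\ell_{J'}(y))^{k'}\cdot\ell_J(z)^{s_J}(\log\ell_J(z))^{k_J}z^\alpha\cdot\Psi(y,\omega_{J'}(y),\omega_J(z)),
\end{equation}
with $\Psi\in C_c^\infty$ depending linearly and continuously on $\Phi$. If $h$ has type $A$, so has the factor in $z$.
\end{lemma}

\begin{proof}
Put $b_j=z/\ell_j(y)$ for $j\in J'$. Then $\ell_j(y+z)/\ell_j(y)$ is an affine function of $b_j$, equal to $1$ at $0$. If $i$ or $j$ lies in $J'$, then $\omega_{ij}(y+z)$ is a smooth function of $\omega_{J'}(y)$ and of the $b$'s, near $b=0$. Taylor's formula in $z$ and the $b_j$ now gives the expansion. It is unique because the functions $r^\gamma\log^ir$ are asymptotically independent. Finally, near a point of $\ff^\circ$ the $\ell_j$ with $j\in J'$ are comparable to $1$. This gives the bound of type $A$ near the vertex of $\fc$, and a dilation extends it to any bounded set.
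\end{proof}

We call the $h_{\ff,\gamma}$ the \emph{normal components} of $h$ along $\ff$.

\subsection{Finite parts}
We write $\CT_\epsilon$ for the constant term of a Laurent series at $\epsilon=0$.

\begin{lemma}\label{lem:pf}
For $u\in\CC(\ff)$, the integral $\int_\ff u\,\delta_\ff^\epsilon\,dm_\ff$ converges for large $\Re\epsilon$ and has a meromorphic continuation to $\C$. In a bounded family, the order of the pole at $0$ and each Laurent coefficient are bounded.
\end{lemma}

\begin{proof}
Intersect $\ff$ with a large cube, cut the result into polytopes on which $\delta_\ff$ is affine, and subdivide these barycentrically. Let $v_0,\dots,v_p$ be the vertices of a maximal simplex, ordered by the dimension of the faces of which they are the barycentres. Parametrize it by
$$
x=v_0+\sum_ir_1\cdots r_i(v_i-v_{i-1}),\qquad r\in[0,1]^p .
$$
A nonzero affine function which is nonnegative on the polytope vanishes at $v_0,\dots,v_{n-1}$ for some $n \geq 0$, and at no other $v_i$. It is therefore $r_1\cdots r_n$ times a smooth positive function of $r$. This applies to $\ell_j$, to $\ell_i+\ell_j$ and to $\delta_\ff$. So $\omega$ is smooth in $r$. Since $\delta_\ff\le C\ell_j$, the largest $n$ occurs for $\delta_\ff$. Our integral is thus a finite sum of integrals over $[0,1]^p$ of $\prod_{i\le n}r_i^{\sigma_i+\epsilon}(\log r_i)^{k_i}$ times a function which is smooth in $r$ and entire in $\epsilon$. Integration by parts gives the result.
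\end{proof}

For $t>0$ we put
$$
\Pf_t\int_\ff u\,dm_\ff=\CT_\epsilon\int_\ff u\,(t\delta_\ff)^\epsilon\,dm_\ff .
$$
This is a polynomial in $\log t$. It is the ordinary integral if $u$ is integrable.

\section{Local Euler-Maclaurin asymptotic expansion for conical singularities}

\subsection{Statement}
We allow a shift $a\in V$ of the lattice, and we consider
$$
\Sigma(h,t)=\sum_{x\in t\fp^\circ\cap(\Lambda-a)}h\Bigl(\frac xt\Bigr),\qquad\theta=\theta(a+t\fp).
$$
The transverse cone of $a+t\fp$ along $a+t\ff$ is written $a+t\TC(\fp,\ff)$. Its gap is at least $\theta$. Given linear forms $\mu^\circ(v+\fc)$ on the spaces $\CH(\fc)$, we put
\begin{equation}\label{eq:T}
T_{\ff,\gamma}(h,t)=t^{\dim\ff}\Pf_t\int_\ff\Bigl\langle\mu^\circ\bigl(a+t\TC(\fp,\ff)\bigr),\,h_{\ff,\gamma}\Bigl(y;\frac{\cdot}{t}\Bigr)\Bigr\rangle\,dm_\ff(y).
\end{equation}

\begin{theorem}\label{th:main}
There is a unique way to attach a linear form $\mu^\circ(v+\fc)$ on $\CH(\fc)$ to every full-dimensional pointed affine cone $v+\fc$, in every Euclidean space with a lattice, so that the following holds.

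\noindent{\rm(i)} The form $\mu^\circ(v+\fc)$ depends only on the class of $v$ modulo the lattice. On a bounded family of type $A$ it is $O(\theta(v+\fc)^{-A})$, uniformly in $v$.

\noindent{\rm(ii)} Let $\fp$ be a semi-rational polyhedron, let $h\in\CC(\fp)$ be of type $A$, and let $M\in\R$. Then, for all $a\in V$ and all real $t\ge1$,
\begin{equation}\label{eq:main}
\Bigl|\,\Sigma(h,t)-\sum_\ff\ \sum_{\Re\gamma\le M+\dim\ff}T_{\ff,\gamma}(h,t)\Bigr|\le C\,\theta^{-A}\,t^{-M}.
\end{equation}
The constant $C$ does not depend on $a$ and $t$, and is uniform for $h$ in a bounded family.
\end{theorem}

The term $T_{\ff,\gamma}$ is $t^{\dim\ff-\gamma}$ times a polynomial in $\log t$, whose coefficients depend on $a$ and $t$ only through the vertex of $a+t\TC(\fp,\ff)$ modulo the lattice. So for $a=0$ they are periodic in $t$ if $\fp$ is rational, and they are constant for a lattice polyhedron and $t\in\N$. The factor $\theta^{-A}$ reflects the size of $h$ at the sample points nearest to the boundary. It is absent if $k=0$ and all $\Re s_j\ge0$.

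\begin{lemma}\label{lem:size}
Suppose that $\mu^\circ$ is defined on the translates of $\fc(\fp,\ff)$ and satisfies {\rm(i)}. Then (\ref{eq:T}) is well defined. For $h$ in a bounded family of type $A$, there are $C$ and $K$ such that
\begin{equation}\label{eq:size}
|T_{\ff,\gamma}(h,t)|\le C\theta^{-A}t^{\dim\ff-\Re\gamma}(1+|\log t|)^K\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s,k,\alpha$ with weight of type $A$. By (i), the seminorm
$$
\Psi\mapsto\sup_v\ \theta(v+\fc)^A\,\bigl|\langle\mu^\circ(v+\fc),\ell^s(\log\ell)^kz^\alpha\Psi(\omega)\rangle\bigr|
$$
is bounded on the bounded sets of the Fr\'echet space $C^\infty$. Hence it is continuous. So when we apply $\theta^A\mu^\circ$ to (\ref{eq:normal}) in the variable $z$, we get a bounded family in $\CC(\ff)$. Now use Lemma \ref{lem:pf} and homogeneity in $z$.
\end{proof}

We prove existence by induction on $n$, in the following form.

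\medskip
\noindent$(H_n)$ \emph{The forms $\mu^\circ$ are defined and satisfy {\rm(i)} for cones of dimension at most $n$. Property {\rm(ii)} holds for bounded families supported in a compact set which meets no face of codimension greater than $n$.}
\medskip

For the cone $\{0\}$ we take $\mu^\circ=1$, and (\ref{eq:main}) is trivial. Subsections \ref{sub:mu} and \ref{sub:cone} treat pointed cones of dimension $n\ge1$, assuming $(H_{n-1})$. Subsection \ref{sub:reduction} deduces $(H_n)$, for every $n\ge0$.

\subsection{$\mu$ functional of a pointed cone}\label{sub:mu}
Let $\fc$ be a pointed cone with vertex $0$, in a space $V$ of dimension $n$. Here and in Subsection \ref{sub:cone}, systems are linear, and $\theta=\theta(a+\fc)$ does not depend on $t$. Write $u_t(x)=u(x/t)$. A change of variables gives $T_{\ff,\gamma}(u_t,1)=T_{\ff,\gamma}(u,t)$. By $(H_{n-1})$ we can define
$$
E_M(u)=\sum_{x\in\fc^\circ\cap(\Lambda-a)}u(x)-\sum_{\ff\ne\{0\}}\ \sum_{\Re\gamma\le M+\dim\ff}T_{\ff,\gamma}(u,1).
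$$
Only finitely many exponents $s$ occur in what follows. The real parts of all degrees then lie in a finite union $X$ of cosets of $\Z$, and we include $\Z$ in $X$. We take $M>0$ outside $X$, and $\eta>0$ with $\dist(M,X)>2\eta$.

\begin{lemma}\label{lem:E}
Let $u$ range over a bounded family of type $A$.

\noindent{\rm(a)} For $0<t\le1$, we have $|E_M(u_t)|\le C\theta^{-A}t^{-M+\eta}$.

\noindent{\rm(b)} If the family is supported in a compact set which avoids $0$, then $|E_M(u_t)|\le C\theta^{-A}t^{-M-\eta}$ for $t\ge1$.
\end{lemma}

\begin{proof}
In (a), the lattice sum has a bounded number of nonzero terms. At each of them $\delta_\fc(x/t)\ge c\theta$, so the sum is $O(\theta^{-A})$. The face terms have $\dim\ff-\Re\gamma>-M+2\eta$, and (\ref{eq:size}) applies. Part (b) is $(H_{n-1})$ at order $M+\eta$.
\end{proof}

\begin{proposition}\label{prop:mu}
Let $\chi$ be a test function equal to $1$ near $0$. Let $g\in\CH_\gamma(\fc)$, with $\Re\gamma<M$. The limit
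\begin{equation}\label{eq:mu}
\langle\mu^\circ(a+\fc),g\rangle=\lim_{R\to\infty}E_M(g\chi_R)
\end{equation}
exists, and does not depend on $\chi$ or $M$. It satisfies {\rm(i)}. For $g$ in a bounded family of type $A$ and $R\ge1$,
\begin{equation}\label{eq:rate}
\bigl|\langle\mu^\circ(a+\fc),g\rangle-E_M(g\chi_R)\bigr|\le C\theta^{-A}R^{\Re\gamma-M-\eta/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $R\le R'\le2R$. Then $g(\chi_{R'}-\chi_R)=u_R$, where $u(x)=g(Rx)(\chi_{R'/R}-\chi)(x)$. The functions $R^{-\Re\gamma-\eta/2}u$ form a bounded family supported away from $0$. By Lemma \ref{lem:E}(b),
$$
|E_M(g\chi_{R'})-E_M(g\chi_R)|\le C\theta^{-A}R^{\Re\gamma-M-\eta/2}.
$$
Summing over dyadic intervals, we get the limit and (\ref{eq:rate}). The same estimate, applied to the difference of two cut-offs, shows independence of $\chi$. Increasing $M$ adds finitely many terms $T_{\ff,\gamma'}(g(R\,\cdot)\chi,R)$ with $\Re\gamma'-\dim\ff>M$, and these tend to $0$ by (\ref{eq:size}). The bound in (i) follows from (\ref{eq:rate}) at $R=1$ and Lemma \ref{lem:E}(a). Invariance under the lattice is clear.
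\end{proof}

\subsection{Asymptotic expansion for a pointed cone}\label{sub:cone}
We prove (\ref{eq:main}) for $\fp=\fc$ and a function $h$ of the form (\ref{eq:conical}). By (\ref{eq:size}), it is enough to do so for arbitrarily large $M\notin X$.

Choose $\chi$ equal to $1$ on a ball centred at $0$ which contains the support of $h$, and equal to $0$ outside the ball of twice the radius. Write
$$
h=g\chi+h',\qquad g=\sum_{\Re\gamma<M}h_{\{0\},\gamma}.
$$
We have $(g\chi)_t=g_t\chi_t$. Apply (\ref{eq:rate}) with $R=t$ to each homogeneous part of $g_t$. The part of degree $\gamma$ carries a factor $t^{-\gamma}$ and powers of $\log t$, so
\begin{equation}\label{eq:vertex}
E_M((g\chi)_t)=\sum_{\Re\gamma<M}T_{\{0\},\gamma}(h,t)+O(\theta^{-A}t^{-M}).
\end{equation}

It remains to show that $E_M(h'_t)=O(\theta^{-A}t^{-M})$. The function $g$ comes from the Taylor polynomial of $\Phi$ in $x$, and the first omitted degree has real part greater than $M$. Hence the functions $r^{-M}h'(rx)\chi(x)$, for $0<r\le2$, form a bounded family of type $A$. So do the functions $r^{-M}h'(rx)(\chi-\chi_{1/2})(x)$, which are supported away from $0$. Lemma \ref{lem:E}, with parameter $rt$, gives
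\begin{align*}
\bigl|E_M\bigl((h'(\chi_r-\chi_{r/2}))_t\bigr)\bigr|&\le C\theta^{-A}t^{-M}\min\bigl(rt,(rt)^{-1}\bigr)^\eta,\\
\bigl|E_M\bigl((h'\chi_r)_t\bigr)\bigr|&\le C\theta^{-A}t^{-M}(rt)^\eta\qquad\text{if }rt\le1.
\end{align*}
Now $h'=h'\chi_2$. Sum the first estimate over $r=2,1,\frac12,\dots$. The series on the right is $O(\theta^{-A}t^{-M})$, and by the second estimate the tail of the telescoping sum tends to $0$. Together with (\ref{eq:vertex}), this proves (\ref{eq:main}) for $\fc$.

\subsection{Reduction to pointed cones}\label{sub:reduction}
We now prove $(H_n)$. By a partition of unity, we may assume that $h$ is supported in a small ball centred at a point $x_0\in\fg^\circ$, where $\fg$ is a face of codimension $n$. The smaller codimensions are covered by $(H_{n-1})$.

In this ball $\fp$ coincides with its supporting cone along $\fg$. For every face $\ff$ strictly containing $\fg$, the function $\delta_\ff$ coincides there with its analogue for the supporting cone. For $\ff=\fg$ the integrand in (\ref{eq:T}) is a test function on $\fg^\circ$, so the finite part is an ordinary integral. The other faces contribute nothing. The $\ell_j$ with $j\notin J_\fg$ are positive in the ball, and the factors and ratios which involve them can be absorbed in $\Phi$. We move $x_0$ to the origin, which replaces $a$ by $a+tx_0$. This is harmless because our estimates are uniform in $a$.

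So we may assume that $\fp=L\oplus\fc$, with $L=\lin\fg$ and $\fc=\fc(\fp,\fg)$, and that the system consists of linear forms vanishing on $L$. Let $\pi:V\to V/L$ be the projection, and let $\pi_*$ denote integration along $L$. It maps bounded families of type $A$ in $\CC(\fp)$ to such families in $\CC(\fc)$.

Over a point $z\in\fc^\circ\cap\pi(\Lambda-a)$, the sample points form a coset of $\Lambda\cap L$. Derivatives along $L$ act only on $\Phi$, so on this fibre all such derivatives of $h$ are $O((t/\theta)^A)$. By Poisson's formula, the sum over the fibre is
$$
t^{\dim L}(\pi_*h)(z/t)+O(\theta^{-A}t^{-M'})\qquad\text{for every }M'.
$$
Only $O(t^n)$ fibres contribute. On the other side, $L\oplus\ff$ and $\ff$ have the same transverse cone, for every face $\ff$ of $\fc$. Fubini's theorem for large $\Re\epsilon$ then gives
$$
T_{L\oplus\ff,\gamma}(h,t)=t^{\dim L}\,T_{\ff,\gamma}(\pi_*h,t).
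$$
Hence (\ref{eq:main}) for $\fp$ follows from (\ref{eq:main}) for $\fc$ at order $M+\dim L$. This proves $(H_n)$, and the existence part of Theorem \ref{th:main}.

For uniqueness, take two families which agree in dimension less than $n$, and let $\nu$ be their difference on a cone $a+\fc$ of dimension $n$. Apply (\ref{eq:main}) to $\fp=\fc$ and $h=g\chi$, with $g\in\CH_\gamma(\fc)$. We get $\langle\nu,g_t\rangle=O(t^{-M})$ for all $M$. This function is $t^{-\gamma}$ times a polynomial in $\log t$, so it vanishes identically. At $t=1$ we find $\langle\nu,g\rangle=0$. \qed

\subsection{Closed polyhedra and smooth functions}
Let $\fb$ be a pointed affine cone of any dimension. If $\langle\fb\rangle$ contains no lattice point, put $\mu^\circ(\fb)=0$. Otherwise translate $\fb$ by a lattice vector into $\lin\fb$, and use the form defined in that space. Theorem \ref{th:main} then holds for the relative interior of a polyhedron $\fp$ of any dimension. Indeed, either $a+t\langle\fp\rangle$ misses $\Lambda$ and all terms vanish, or we are reduced to the space $\lin\fp$.

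Adding up these formulas, we get the expansion over a closed polyhedron of every function whose restriction to each $\fg^\circ$ lies in $\CC(\fg)$. By cutting $\fp$ along semi-rational hyperplanes and using Example \ref{ex:dist}, we can also allow singularities along any finite family of affine subspaces with rational directions.

Now let $h$ be a test function. Then $A=0$, and $h_{\ff,m}(y;\cdot)$ is the term of degree $m$ in its normal Taylor series. Summing over the faces of $\fp$, we obtain (\ref{eq:BV}), with $\mu(\fa)$ replaced by the formal series
$$
D(\fa)(\xi)=\sum_{m\ge0}\ \sum_{\fb\text{ face of }\fa}\Bigl\langle\mu^\circ(\fb),\frac{\langle\xi,\cdot\rangle^m}{m!}\Bigr\rangle .
$$
Recall from \cite{BV07,BV} that the $\mu$-function is determined, by induction on the dimension, by the identity
\begin{equation}\label{eq:SI}
S(\fa)=\sum_\ff\mu(\TC(\fa,\ff))\,I(\ff).
\end{equation}
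Here $S(\fa)(\xi)=\sum_{x\in\fa\cap\Lambda}\e^{\langle\xi,x\rangle}$ and $I(\ff)(\xi)=\int_\ff\e^{\langle\xi,x\rangle}dm_\ff$.

\begin{proposition}
We have $D(\fa)=\mu(\fa)$. Thus Theorem \ref{th:main} contains the expansion (\ref{eq:BV}).
\end{proposition}

\begin{proof}
Write $\fa=a+\fc$, and take $\xi$ negative on $\fc\setminus\{0\}$. On $\fc$ we have
$$
\e^\xi=\e^\xi\chi+\sum_{i\ge0}(u_i)_{2^i},\qquad u_i=\e^{2^i\xi}(\chi_2-\chi).
$$
Near $\fc$, the $u_i$ coincide with a bounded family of test functions. Apply the expansion over the closed cone $\fc$ to $u_i$, with parameter $2^it$. The remainders are $O((2^it)^{-M})$, so for $M>0$ we may sum over $i$. We get
$$
\e^{-\langle\xi,a\rangle/t}S(\fa)(\xi/t)\sim\sum_\ff D(\TC(\fa,a+\ff))(\xi/t)\,I(\ff)(\xi/t),
$$
where $\ff$ runs over the faces of $\fc$. So $D$ satisfies (\ref{eq:SI}).
\end{proof}

\subsection{Examples}
The face terms in $E_M(g\chi_R)$ have the form $R^{\gamma-\gamma'+\dim\ff}$ times a polynomial in $\log R$. If none of these exponents is zero, then $\langle\mu^\circ(a+\fc),g\rangle$ is the constant term in the expansion of the smoothed sum $\sum g(x)\chi(x/R)$. In that case it does not depend on the scalar product. For $g=\ell^sz^\alpha$, this happens when $\sum_{j\notin J_\ff}s_j\notin\Z$ for all faces $\ff\neq\{0\}$.

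\begin{example}
Let $V=\R$ with its standard lattice and norm, and let $\theta$ be the gap of $\fa=a+\R_{\ge0}$. The value of $\mu^\circ(\fa)$ on $z^s$ is $\zeta(-s,\theta)$ for $s\ne-1$, and $-\Gamma'(\theta)/\Gamma(\theta)$ for $s=-1$. We recover (\ref{eq:navot}).
\end{example}

\begin{example}
Here is a case where all the exponents resonate. Let $\fp$ be the standard triangle, with barycentric coordinates $x_1,x_2,x_3$. Take $h=1/(x_1x_2x_3)$, $a=0$ and $t\in\N$. Choose the scalar product which makes $\fp$ equilateral of height $1$, so that its side is $c=2/\sqrt3$. Let $\gamma_0$ be Euler's constant. The contributions to the coefficient of $t^2$ are
\begin{itemize}
\item $3\log^2t-3\zeta(2)$ for the interior,
\item $2\gamma_0\log(ct)$ for each edge,
\item $\gamma_0^2-2\gamma_0\log c$ for each vertex, by (\ref{eq:mu}).
\end{itemize}
Their total is $3(\log t+\gamma_0)^2-3\zeta(2)$. This agrees with the exact value
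$$
\Sigma(h,t)=3t^2\Bigl(\Bigl(\sum_{n<t}\frac1n\Bigr)^2-\sum_{n<t}\frac1{n^2}\Bigr).
$$
\end{example}

\section{Riemann sums of functions with anisotropic singularities}

From now on, $\fp$ is a polytope and $\ell=(\ell_1,\dots,\ell_N)$ is the system of primitive equations of its facets. For compactly supported functions, the unbounded case reduces to this one by intersecting with a large cube.

\subsection{Monomially smooth functions}
\begin{definition}
Let $\CM_n$ be the span of the functions on $\R_{>0}^n$ of the form
$$
\lambda^{m_0}\,\Phi(\lambda^{m_1},\dots,\lambda^{m_r}),\qquad m_i\in\R^n,\quad\Phi\in C^\infty([0,\infty]^r).
$$
Let $\CM(\fp)$ be the algebra of functions $h(x,t)=H(\ell(x),t)$, with $H\in\CM_{N+1}$.
\end{definition}

The algebra $\CM(\fp)$ contains the smooth functions of $x$, because $x$ is an affine function of $\ell(x)$.

For $F\in\CM_{N+1}$ and $w\in\R^N$, Taylor's formula for $\Phi$ gives an expansion
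$$
F(t^{-w}\lambda,t)\sim\sum_\gamma t^{-\gamma}F_{w,\gamma}(\lambda)\quad(t\to\infty),\qquad F_{w,\gamma}\in\CM_N,
$$
where $\gamma$ runs over a discrete set of real numbers, bounded below. Put $\partial_j=-\lambda_j\,\partial/\partial\lambda_j$. The next statement, which concerns integrals only, is proved in the appendix.

\begin{proposition}\label{prop:regions}
{\rm(i)} There is a linear map $G\mapsto\widetilde G$ from $\CM_N$ to the meromorphic functions on $\C^N$, such that $\widetilde{\partial_jG}=s_j\widetilde G$. We have $\widetilde G(s)=\int G\lambda^s\,d\lambda/\lambda$ on every open set where this integral converges absolutely for $G$ and all the $\partial^\beta G$.

\noindent{\rm(ii)} Let $F\in\CM_{N+1}$. The transforms $\widetilde{F_{w,\gamma}}$ vanish unless $w$ lies in a finite set $W$. Let $s_0\in\C^N$ and $M\in\R$, and let $e\in\C^N$ lie outside a certain finite union of hyperplanes. For every large $M'$ and every sufficiently small $r$, the function
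$$
\widetilde{F(\cdot,t)}(s)-\sum_{w\in W}\sum_{\gamma<M'}t^{-\gamma-\langle s,w\rangle}\widetilde{F_{w,\gamma}}(s),\qquad s=s_0+\epsilon e,
$$
is holomorphic for $0<|\epsilon|\le r$, and it is $O(t^{-M})$ for $|\epsilon|=r$ and $t\ge1$. The set $W$ and the hyperplanes depend only on the monomials in $F$. The constant is bounded by a multiple of a $C^k$ norm of the functions $\Phi$, for some $k$.
\end{proposition}

\subsection{Smoothed sums and regularized integrals}
The following lemma turns lattice sums into integrals of functions of this class.

\begin{lemma}\label{lem:smooth}
Let $(\fq,\ell,m)$ be one of the following:
\begin{itemize}
\item a pointed polyhedron, with a system and a Lebesgue measure;
\item a pointed cone with vertex $0$, with its primitive facet equations and the counting measure of $\Lambda-a$.
\end{itemize}
Let $Z$ be a compact manifold with corners and $\Psi\in C_c^\infty(\R_{>0}^N\times Z)$. Then
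$$
\int\Psi\bigl(\ell(x)/\lambda,\zeta\bigr)\,dm(x)
$$
is a finite sum of monomials in $\lambda$ times smooth functions of $\zeta\in Z$ and of the $\lambda_j,\ \lambda_i/\lambda_j\in[0,\infty]$. In the second case, each $C^k$ norm of these functions is bounded by a power of $1/\theta(a+\fq)$ times a constant independent of $a$.
\end{lemma}

\begin{proof}
By the partition into sectors, we may assume that $\lambda_i\le2^N\lambda_j$ for $i<j$. Let $B$ be the set of $i$ such that the linear part of $\ell_i$ is not in the span of the preceding ones. The $\ell_i$ with $i\in B$ are affine coordinates. Put $y_i=\ell_i/\lambda_i$. For $j\notin B$ there are constants such that
$$
\frac{\ell_j}{\lambda_j}=\frac{c_j}{\lambda_j}+\sum_{i\in B,\ i<j}c_{ji}\frac{\lambda_i}{\lambda_j}\,y_i .
$$
The ratios which occur here are bounded. If $c_j\ne0$, then $1/\lambda_j$ is also bounded on the support of $\Psi$. So the integrand is $\Psi_1(y_B,\zeta')$, where $\zeta'$ consists of $\zeta$, the $\lambda_j$ and the ratios, and $\Psi_1$ is smooth with compact support in $y_B\in\R_{>0}^B$. For Lebesgue measure, the integral is a constant times $\prod_{i\in B}\lambda_i\int\Psi_1\,dy_B$, as required.

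For the counting measure, $\ell_B(\Lambda-a)$ is a union of a fixed number of cosets of $q\Z^B$, for a fixed integer $q$. We may therefore sum over one variable at a time. In one variable, Poisson's formula gives
$$
\frac1\lambda\sum_{n\in b+q\Z}\psi\Bigl(\frac n\lambda,\zeta'\Bigr)=\frac1q\sum_{k\in\Z}\e^{2\pi ikb/q}\,\widehat\psi\Bigl(\frac{2\pi k\lambda}q,\zeta'\Bigr).
$$
The terms with $k\ne0$ vanish to infinite order at $\lambda=\infty$, and so does their sum. Hence this function is smooth on $[1,\infty]$, uniformly in $b$. The positive elements of $b+q\Z$ are at least $\theta=\theta(a+\fq)$. So the left side vanishes for $\lambda<c\theta$, and on $[c\theta,1]$ it has a bounded number of terms, whose derivatives are bounded by powers of $1/\theta$.
\end{proof}

Now let $(\fq,\ell,m)$ be a product of triples of this kind, and let $g=G(\ell)$ with $G\in\CM_N$. For $I\subseteq\{1,\dots,N\}$, put $\chi_I=\prod_{j\in I}\rho(\ell_j)\prod_{j\notin I}(1-\rho(\ell_j))$. These functions add up to $1$. The integral $\int_{\fq^\circ}\chi_Ig\,\ell^s\,dm$ converges if $\Re s_j$ is large for $j\in I$ and $-\Re s_j$ is large for $j\notin I$.

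\begin{lemma}\label{lem:reg}
These integrals have meromorphic continuations to $\C^N$. Denote their sum by $\Reg\int_\fq g\,\ell^s\,dm$. If $\kappa\in C_c^\infty(\R_{>0}^N)$, the function $G_\kappa(\lambda)=\int g\,\kappa(\ell/\lambda)\,dm$ belongs to $\CM_N$, and
\begin{equation}\label{eq:reg}
\widetilde{G_\kappa}(s)=\kappa^*(s)\,\Reg\int_\fq g\,\ell^s\,dm,\qquad\kappa^*(s)=\int\kappa(y)y^{-s}\frac{dy}y .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=\ell/\lambda$. A term of $G(\lambda y)$ is $\lambda^{m_0}$ times a smooth function of $y$ and of the parameters $\lambda^{m_i}\in[0,\infty]$. Applying Lemma \ref{lem:smooth} to each factor of $\fq$ in turn, we find $G_\kappa\in\CM_N$. For $\chi_Ig$ in place of $g$, Fubini's theorem gives (\ref{eq:reg}) in the domain of convergence. This provides the continuation, and we add up over $I$.
\end{proof}

\subsection{Scales}
\begin{definition}
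A \emph{scale} of $\fp$ is a vector $w\in[0,1]^N$ such that, for each $c>0$, the set $\{j:w_j\ge c\}$ is equal to $J_\ff$ for some face $\ff$. The set of scales is denoted by $\CS(\fp)$.
\end{definition}

A scale describes the region of $\fp$ where $\ell_j$ has size $t^{-w_j}$. The set $\CS(\fp)$ is a copy of the barycentric subdivision of $\fp$, and its vertices are the indicator vectors of the sets $J_\ff$.

Let $c_1<\dots<c_k$ be the positive values of $w$. They define a flag $\ff_1\subset\dots\subset\ff_k\subset\ff_{k+1}=\fp$ by $J_{\ff_i}=\{j:w_j\ge c_i\}$. Let $V_i$ be the orthogonal complement of $\lin\ff_i$ in $\lin\ff_{i+1}$. Put
\begin{gather*}
\fp_w=\ff_1\times\prod_{i=1}^k\fc(\ff_{i+1},\ff_i),\qquad\phi_t(x_0,\dots,x_k)=x_0+\sum_{i=1}^kt^{-c_i}x_i,\\
d_w=\dim\ff_1+\sum_{i=1}^k(1-c_i)\dim V_i .
\end{gather*}
Let $\ff_w$ be the face with $J_{\ff_w}=\{j:w_j=1\}$. The measure $m_w$ on $\fp_w$ is the product of two measures. The first is $dm_{\ff_w}$, on $\langle\ff_w\rangle=\langle\ff_1\rangle\oplus\bigoplus_{c_i<1}V_i$. The second is the counting measure on the projected lattice of $V/\lin\ff_w$, translated by minus the vertex of $a+t\TC(\fp,\ff_w)$. So $m_w$ depends on $a$ and $t$ only through this vertex modulo the lattice.

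If $w_j=c_i$, then $\ell_j$ vanishes on $\ff_i$. Hence $t^{w_j}\ell_j\circ\phi_t$ has a limit $\ell_{w,j}$, which is the linear part of $\ell_j$ evaluated at $x_i$. If $w_j=0$ the limit is $\ell_j(x_0)$. The $\ell_{w,j}$ form systems for the factors of $\fp_w$. On $\fp_w^\circ$, write
$$
t^{w_j}\ell_j(\phi_tx)=\ell_{w,j}(x)\,\e^{\eta_j}.
$$
Then $\e^{\eta_j}-1$ is a finite sum of negative powers of $t$ times Laurent polynomials in $\ell_w(x)$. So for $h\in\CM(\fp)$, Taylor's formula gives an expansion in $C^\infty(\fp_w^\circ)$,
\begin{equation}\label{eq:zoom}
h(\phi_tx,t)\,\ell(\phi_tx)^s\sim t^{-\langle s,w\rangle}\ell_w(x)^s\sum_\gamma t^{-\gamma}\sum_\beta s^\beta g_{w,\gamma,\beta}(x).
\end{equation}
For each $\gamma$ the sum over $\beta$ is finite, and each $g_{w,\gamma,\beta}$ is a function of $\ell_w(x)$ of class $\CM_N$. We define
$$
Z_{w,\gamma}(s)=\sum_\beta s^\beta\Reg\int_{\fp_w}g_{w,\gamma,\beta}\,\ell_w^s\,dm_w .
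$$
When $w$ is the indicator vector of $J_\ff$, the map $\phi_t$ is $(y,z)\mapsto y+z/t$, and (\ref{eq:zoom}) is the expansion into normal components.

\subsection{Asymptotic expansion indexed by scales}

\begin{theorem}\label{th:scales}
Let $\fp$ be a semi-rational polytope and $h\in\CM(\fp)$. The functions $Z_{w,\gamma}$ vanish for $w$ outside a finite subset $W$ of $\CS(\fp)$. Let $s\in\C^N$, $M\in\R$, and let $e\in\C^N$ lie outside a certain finite union of hyperplanes. For every large $M'$ there is an $A$ such that, uniformly for $a\in V$ and real $t\ge1$,
\begin{multline}\label{eq:scales}
\sum_{x\in t\fp^\circ\cap(\Lambda-a)}h\Bigl(\frac xt,t\Bigr)\ell\Bigl(\frac xt\Bigr)^s\\
=\sum_{w\in W}\sum_{\gamma<M'}\CT_\epsilon\Bigl(t^{\,d_w-\gamma-\langle s+\epsilon e,w\rangle}Z_{w,\gamma}(s+\epsilon e)\Bigr)+O(\theta^{-A}t^{-M}),
\end{multline}
where $\theta=\theta(a+t\fp)$.
\end{theorem}

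Away from the poles of $Z_{w,\gamma}$ the constant term is simply the value at $s$. At the poles it produces powers of $\log t$.

\begin{proof}
Both sides are linear in $h$. By a partition of unity, we may assume that $h$ vanishes near all the facets which do not contain a given vertex $v$. We move $v$ to the origin, which changes $a$ into $a+tv$. Since we prove an estimate which is uniform in $a$, we may from now on fix $a$ and let $t$ vary. Put $J=J_{\{0\}}$. The $\ell_j$ with $j\in J$ are the primitive equations of the cone at $0$, and it suffices to prove the estimate with the gap of that cone shifted by $a$, which is at least $\theta$.

Choose $\kappa\in C_c^\infty(\R_{>0}^N)$ with $\kappa^*(s)\ne0$, and put
$$
F(\lambda,t)=\sum_{x\in t\fp^\circ\cap(\Lambda-a)}h\Bigl(\frac xt,t\Bigr)\,\kappa\Bigl(\frac{\ell(x/t)}\lambda\Bigr).
$$
For fixed $t$ this function has compact support in $\lambda$. Its Mellin transform is $\kappa^*(s)$ times the left side of (\ref{eq:scales}).

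First we show that $F\in\CM_{N+1}$. The summand vanishes unless $\lambda_j\le C$ for all $j$ and $\lambda_j\ge c$ for $j\notin J$, so we may insert cut-offs in $\lambda$ to this effect. Put $y_j=\ell_j(x/t)/\lambda_j$. The point $x/t$ is a linear function of $(\lambda_jy_j)_{j\in J}$. Hence the $y_j$ with $j\notin J$ are smooth functions of $y_J$ and $\lambda$. Moreover $h(x/t,t)=H(\lambda y,t)$. Each of its terms is a monomial in $(\lambda,t)$ times a smooth function of $y$ and of monomials in $(\lambda,t)$. So the summand is a sum of monomials times functions
$$
\Psi\bigl(\ell_J(x)/(t\lambda_J),\zeta\bigr),
$$
where $\zeta$ is a list of monomials in $(\lambda,t)$. By Lemma \ref{lem:smooth}, $F\in\CM_{N+1}$. The monomials do not depend on $a$, and the $C^k$ norms are bounded by powers of the inverse gap.

Next we compute $F_{w,\gamma}$. Suppose that $F(t^{-w}\lambda,t)\ne0$ for some $\lambda$ and arbitrarily large $t$. Then there are sample points $x_t\in\fp^\circ$ at which each $\ell_j$ is comparable to $t^{-w_j}$. It follows that $w_j=0$ for $j\notin J$. As $a$ is fixed, $\ell_j(x_t)\ge c/t$ for $j\in J$, so $w\in[0,1]^N$. For $c>0$, let $I=\{j:w_j\ge c\}$ and let $\ff$ be the face defined by $\ell_I=0$; it contains $0$. If $\ell_j$ vanishes on $\ff$, then $\ell_j\le C\sum_{i\in I}\ell_i$ on $\fp$, as one checks at the vertices, and therefore $w_j\ge c$. So $I=J_\ff$. We conclude that $F_{w,\gamma}=0$ unless $w$ is a scale with $0\in\ff_1$. For the other scales, all the $g_{w,\gamma,\beta}$ vanish too, by the condition on the support of $h$.

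Let then $w$ be a scale with $0\in\ff_1$. The map $\phi_t$ is linear, and $m_w$ does not depend on $t$. The value $F(t^{-w}\lambda,t)$ is the sum, over the points $x$ with $t\phi_t(x)\in\Lambda-a$, of
$$
\psi_t(x)=h(\phi_tx,t)\,\kappa\bigl(\ell_w(x)\e^{\eta}/\lambda\bigr).
$$
For fixed $\lambda$ and large $t$, the support of $\psi_t$ stays in a compact subset of $\fp_w^\circ$. By Taylor's formula, $\kappa(\ell_w\e^\eta/\lambda)\sim\e^{\langle\eta,\partial\rangle}\kappa(\ell_w/\lambda)$. Comparing with (\ref{eq:zoom}), we obtain, in the space of test functions,
$$
\psi_t\sim\sum_\gamma t^{-\gamma}\sum_\beta g_{w,\gamma,\beta}\;\partial^\beta\kappa(\ell_w/\lambda).
$$
Transversally to $\ff_w$, the sample points are those of the counting measure in $m_w$. Along $\lin\ff_w$ they form a coset of a lattice of covolume $t^{-d_w}$, whose nonzero dual vectors have length at least a positive power of $t$. By Poisson's formula,
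$$
F(t^{-w}\lambda,t)\sim t^{d_w}\sum_\gamma t^{-\gamma}\sum_\beta\partial^\beta\int g_{w,\gamma,\beta}\,\kappa(\ell_w/\lambda)\,dm_w .
$$
By Lemma \ref{lem:reg}, the Mellin transform of $F_{w,\gamma-d_w}$ is therefore $\kappa^*Z_{w,\gamma}$. Now apply Proposition \ref{prop:regions}(ii), divide by $\kappa^*$, and take the mean over the circle $|\epsilon|=r$.
\end{proof}

\begin{remark}\label{rem:W}
The proof shows that $W$ consists of vertices of the arrangement formed by the hyperplanes $w_j=0$, $w_j=1$, $w_i=w_j$, and $\langle m,w\rangle=b$ for each monomial $t^b\ell^m$ on which $h$ depends.

Taking the coefficient of $\epsilon^k$ in place of the constant term, we may insert the factor $(\sum e_j\log\ell_j)^k$ in the sum. As $e$ varies, this gives all polynomials in the $\log\ell_j$.
\end{remark}

\begin{example}
Take the unit square, $a=0$, $t\in\N$, and the function $(y+x^2)^s$, with $\Re s<-\frac32$ and $2s\notin\Z$. It is covered by Theorem \ref{th:harnack} below. The scale where $x\sim t^{-1/2}$ and $y\sim t^{-1}$ corresponds to no face. It contributes the term
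$$
t^{\frac12-s}\sum_{n\ge1}\int_0^\infty(n+x^2)^s\,dx=t^{\frac12-s}\,\frac{\sqrt\pi\;\Gamma(-s-\frac12)}{2\,\Gamma(-s)}\,\zeta\Bigl(-s-\frac12\Bigr).
$$
\end{example}

\begin{example}
In contrast with Theorem \ref{th:main}, the exponent $A$ in (\ref{eq:scales}) must be allowed to grow with $M$. Let $\fp=[0,1]$ and $h=\Phi(t^2x)$, with $\Phi\in C_c^\infty(\R_{>0})$ and $\Phi(1)=1$. All the $Z_{w,\gamma}$ vanish. For large $t\in\N$ and $a=-1/t$, the gap is $1/t$ and the sum is $1$. So $A\ge M$. This loss is immaterial for a rational polytope, $a=0$ and $t\in\N$, since $\theta$ is then bounded below.
\end{example}

\section{Powers of an analytic function}

\subsection{The Harnack inequality}
Let $f$ be real analytic in a neighbourhood of the polytope $\fp$, and positive on $\fp^\circ$. We say that $f$ satisfies the \emph{Harnack inequality} if there is a constant $C$ such that, for $x,x'\in\fp^\circ$,
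\begin{equation}\label{eq:harnack}
f(x')\le Cf(x)\quad\text{whenever}\quad\tfrac12\le\ell_j(x')/\ell_j(x)\le2\ \text{ for all }j.
\end{equation}
This property is stable under sums and products. So it holds for every nonzero polynomial in the $\ell_j$ with nonnegative coefficients. The proof below shows that it is a form of nondegeneracy with respect to Newton polyhedra; for that notion and estimates of this kind, see \cite{GV}.

\begin{theorem}\label{th:harnack}
The following conditions are equivalent.

\noindent{\rm(i)} $f$ satisfies the Harnack inequality.

\noindent{\rm(ii)} For each $s\in\C$, $f^s$ is a finite sum of terms $h\,\ell^{s\alpha}$, with $h\in\CM(\fp)$ and $\alpha\in\N^N$.

\noindent{\rm(iii)} $1/f\in\CM(\fp)$.

\noindent When they hold, we also have $\e^{-tf}\in\CM(\fp)$.
\end{theorem}

\begin{proof}
Assume (i). We work near a point $x_0\in\ff^\circ$, and in a sector where $\ell_i\le C\ell_j$ for $i<j$ in $J_\ff$. Let $B$ be the set of $i\in J_\ff$ such that $\ell_i$ is independent of the preceding functions with index in $J_\ff$. We use as coordinates $z=\ell_B(x)$ and the orthogonal projection $y$ of $x$ on $\langle\ff\rangle$. There is an $\varepsilon>0$ with the following property. If $x=(y,z)\in\fp^\circ$ lies in the sector, $x$ and $y'$ are near $x_0$, and $|\tau_i-1|\le\varepsilon$, then (\ref{eq:harnack}) applies to $x$ and $x'=(y',\tau z)$. Indeed, for $j\in J_\ff$ we have
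$$
|\ell_j(x')-\ell_j(x)|\le C\varepsilon\sum_{i\in B,\ i\le j}z_i\le C'\varepsilon\,\ell_j(x).
$$

Expand $f=\sum c_\alpha(y)z^\alpha$. Let $E$ be the set of minimal exponents $\alpha$ with $c_\alpha\not\equiv0$, which is finite by Dickson's lemma. Then $f=\sum_{\alpha\in E}z^\alpha u_\alpha(y,z)$, with $u_\alpha$ analytic and $u_\alpha(y,0)=c_\alpha(y)$. Put $g=\sum_{\alpha\in E}z^\alpha$. For $\alpha\in E$, choose $y_\alpha$ near $x_0$ with $c_\alpha(y_\alpha)\ne0$. The polynomial
$$
\tau\mapsto\sum_{\beta\in E}c_\beta(y_\alpha)z^\beta\tau^\beta=f(y_\alpha,\tau z)+O(|z|g)
$$
is $O(f(x)+|z|g)$ on the cube $|\tau_i-1|\le\varepsilon$. Hence so are its coefficients, and so is $z^\alpha$. Summing over $\alpha$, we find that $f$ is comparable to $g$ for small $z$.

By compactness and the partition into sectors, applied first to the $\ell_j$ and then to the monomials $z^\alpha$, we get a finite partition of unity by functions $\chi\in\CM(\fp)$ with the following property. On the support of $\chi$, one monomial $z^{\alpha_0}$ dominates, and $f=z^{\alpha_0}U$, where $U=\sum z^{\alpha-\alpha_0}u_\alpha$ lies between two positive constants. Since $U$ is a smooth function of $x$ and of bounded monomials, $\chi U^s$ and $\chi\exp(-tz^{\alpha_0}U)$ belong to $\CM(\fp)$. This proves (ii) and the last assertion. Clearly (ii) implies (iii).

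Assume (iii). Let $x\in\fp^\circ$ and $\delta=\delta_\fp(x)$. Call $v\in V$ admissible at $x$ if $|\ell_j(x+v)-\ell_j(x)|\le\ell_j(x)$ for all $j$. Put $\psi(\tau)=f(x+\tau v)$. The derivatives of $\psi$ at $0$ are bounded. By the definition of $\CM(\fp)$, those of $1/\psi$ are $O(\delta^{-A})$, with one $A$ for all orders. Let $\eta>0$ and $k>A/\eta$. Let $p$ and $q$ be the Taylor polynomials of degree $k$ of $\psi$ and $1/\psi$. Then $pq-1$ is divisible by $\tau^{k+1}$ and has coefficients $O(\delta^{-A})$. So for small $\delta$, $p$ has no complex zero with $|\tau|\le\delta^\eta$, and $|\psi'(0)/\psi(0)|\le k\delta^{-\eta}$.

Hence the function
$$
\Omega(r)=\sup\bigl\{|\partial_vf(x)|/f(x):\ \delta_\fp(x)\ge r,\ v\text{ admissible at }x\bigr\}
$$
is $O(r^{-\eta})$ for every $\eta>0$. It is globally subanalytic. Such a function is, as $r\to0^+$, either zero or asymptotic to a constant times a rational power of $r$ \cite{DM}. So $\Omega$ is bounded. If $x$ and $x'$ are as in (\ref{eq:harnack}), then $x'-x$ is admissible at each point of the segment joining them. Integrating $\partial_v\log f$ along this segment gives (i).
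\end{proof}

\begin{corollary}\label{cor:powers}
Let $\fp$ be a rational polytope, let $f$ satisfy the Harnack inequality, let $\varphi$ be smooth and $s\in\C$. As $t\to\infty$ in $\N$, the sums of $\varphi f^s$ and of $\varphi\,\e^{-tf}$ over the points of $\fp^\circ\cap t^{-1}\Lambda$ have complete asymptotic expansions
$$
\sum_{\gamma,k}c_{\gamma,k}(t)\,t^{-\gamma}\log^kt
$$
with periodic coefficients, given by (\ref{eq:scales}). The exponents lie in $\Q+\Q s$ in the first case and in $\Q$ in the second.
\end{corollary}

\begin{proof}
Combine Theorems \ref{th:scales} and \ref{th:harnack}. The monomials have integral exponents, so $W$ is rational by Remark \ref{rem:W}. The measures $m_w$ are periodic in $t$.
\end{proof}

\subsection{No expansion in general}
The hypothesis on $f$ cannot be dropped from Corollary \ref{cor:powers}. In the following example $f$ vanishes only at one vertex, and even the leading term fails to exist.

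\begin{proposition}\label{prop:counter}
Let $f=(y-x^2)^2+x^8$ on $[0,1]^2$, and for $t\in\N$ put
$$
\Sigma(t)=\sum_{0<m,n<t}f\Bigl(\frac mt,\frac nt\Bigr)^{-6}.
$$
Then $\Sigma(t)\ge t^{24}$ for every square $t>1$, while $\Sigma(t)\le t^{23}$ outside a set of density zero. Consequently $\Sigma(t)$ is not, up to $o(t^{24})$, a finite sum of terms $c(t)t^\gamma\log^kt$ with $\gamma\in\C$ and $c$ periodic.
\end{proposition}

\begin{proof}
We have $f(m/t,n/t)=t^{-4}(nt-m^2)^2+m^8t^{-8}$. For $t=m^2$ and $n=1$ this is $t^{-4}$, which gives the first bound.

Suppose that $f<t^{-7/2}$ at some sample point. Then $|nt-m^2|<t^{1/4}$, $m<t^{9/16}$ and $n<2t^{1/8}$. The triple $(m,n,nt-m^2)$ determines $t$. So only $O(X^{15/16})$ integers $t\le X$ have this property. For all the others, $\Sigma(t)\le t^2\cdot t^{21}$.

Suppose that a finite sum as in the statement exists. Discard the terms with $\Re\gamma<24$, and restrict $t$ to the multiples of a common period. These include infinitely many squares, so the sum is not zero. Its leading part is $t^\beta(\log t)^kP(\log t)$, with $\beta\ge24$ and $P$ a nonzero trigonometric polynomial with real frequencies. As $P$ is almost periodic, $|P(\log t)|$ is bounded below on a set of such multiples $t$ of positive upper density. This contradicts the second bound.
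\end{proof}

\begin{remark}\label{rem:notnec}
The Harnack inequality is not necessary for the mere existence of an expansion. The polynomial $(y-x)^2+x^4$ violates it on the square. But it satisfies it on the diagonal and on each of the two triangles which the diagonal cuts out, so Corollary \ref{cor:powers} applies to each piece.
\end{remark}

\section{Appendix. Expansion of an integral by regions}

We prove Proposition \ref{prop:regions}. Put $\lambda=\e^{-u}$ and $t=\e^\tau$, so that $\partial_j=\partial/\partial u_j$. A monomial prefactor only shifts $s$ and $\gamma$. So it is enough to consider
$$
F(u,\tau)=\Phi(\e^{-L_1},\dots,\e^{-L_r}),
$$
where the $L_i$ are linear forms on $\R^N\times\R$. We may include $u_1,\dots,u_N$ among them. All bounds below are multiples of a $C^k$ norm of $\Phi$.

Call a set $I$ of indices \emph{spanning} if the forms $L_i(\cdot,0)$, $i\in I$, span the dual of $\R^N$. Let $W$ be the set of $w$ such that $\{i:L_i(w,1)=0\}$ is spanning. It is finite and contains $0$. For $\tau\ge0$, put $D(u,\tau)=\min_{w\in W}|u-\tau w|$.

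Fix a set $I$, and fix the signs of the $L_i$ for $i\notin I$. The numbers $\varrho_i=\e^{-|L_i|}$, $i\notin I$, are coordinates at the corresponding ends of $[0,\infty]$. Taylor's formula in these variables reads
\begin{equation}\label{eq:taylor}
F=\sum_{|\alpha|<n}\varrho^\alpha\,\Phi_\alpha\bigl((\e^{-L_i})_{i\in I}\bigr)+R_n,
\end{equation}
where $R_n$ and all its derivatives in $u$ are $O((\max\varrho_i)^n)$. If $I$ is not spanning, fix a vector $v_I\ne0$ killed by the $L_i(\cdot,0)$, $i\in I$. Then each term of the sum in (\ref{eq:taylor}) is an eigenfunction of $\partial_{v_I}$.

\begin{lemma}\label{lem:kill}
For each $K$ there is a polynomial $P(s)$, a product of factors of the form $\langle s,v_I\rangle-c$, such that $P(\partial)F$ and all its derivatives in $u$ are $O(\e^{-KD})$.
\end{lemma}

\begin{proof}
There is a $c_0>0$ such that, at each point, the set $I=\{i:|L_i|<c_0D\}$ is not spanning. Otherwise $I$ contains a basis $I'$. Let $w\in W$ be the solution of $L_i(w,1)=0$, $i\in I'$. Then $L_i(u,\tau)=L_i(u-\tau w,0)$ for $i\in I'$, so $D\le|u-\tau w|<Cc_0D$, which is impossible for small $c_0$.

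Take $n\ge K/c_0$. Let $P$ be the product of the factors which kill the terms of the sum in (\ref{eq:taylor}), over all non-spanning $I$ and all choices of signs. At a point with $D>0$, use (\ref{eq:taylor}) with the set $I$ above. Then $P(\partial)F=P(\partial)R_n$ near that point, and $\varrho_i\le\e^{-c_0D}$. Where $D=0$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regions}]
(i) Let $G\in\CM_N$. By Lemma \ref{lem:kill} with $\tau=0$, for each $K$ there is a $P\ne0$ such that $P(\partial)G$ and its derivatives are $O(\e^{-K|u|})$. For $|\Re s|<K$, put
$$
\widetilde G(s)=\frac1{P(s)}\int P(\partial)G(u)\,\e^{-\langle s,u\rangle}\,du .
$$
Two choices of $P$ give the same result, as one sees by using their product and integrating by parts. The stated properties follow in the same way. Note that $\widetilde G=0$ if $G$ is killed by a nonzero polynomial in $\partial$.

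(ii) The expansion of $F(u+\tau w,\tau)$ is given by (\ref{eq:taylor}) with $I=\{i:L_i(w,1)=0\}$, and its exponents $\gamma$ are nonnegative. If $w\notin W$, each $F_{w,\gamma}$ is a finite sum of eigenfunctions of $\partial_{v_I}$, so its transform vanishes.

Let $s$ vary in a compact set on which $|\Re s|\le R$. Choose $\varepsilon>0$ so small that the balls of radius $\varepsilon$ around the points of $W$ are disjoint, and that $|L_i(u,0)|\le\frac12|L_i(w,1)|$ whenever $|u|\le\varepsilon$, $w\in W$ and $L_i(w,1)\ne0$. For $|u|\le\varepsilon\tau$, at the point $(u+\tau w,\tau)$ we then have $\varrho_i\le\e^{-\tau|L_i(w,1)|/2}$. Hence, with all derivatives in $u$,
\begin{equation}\label{eq:near}
F(u+\tau w,\tau)-\sum_{\gamma<M'}\e^{-\gamma\tau}F_{w,\gamma}(u)=O(\e^{-M'\tau/2})\qquad(|u|\le\varepsilon\tau).
\end{equation}
Put $R'=R(\max_W|w|+\varepsilon)+1$, and take $M'\ge2(M+R')$. Then choose $K$ with $(K-R-1)\varepsilon\ge|M|+R'$. By Lemma \ref{lem:kill}, there is a $P$ such that $P(\partial)F=O(\e^{-KD})$ and $P(\partial)F_{w,\gamma}=O(\e^{-K|u|})$, with all derivatives, for the finitely many pairs $w\in W$, $\gamma<M'$. We have
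$$
P(s)\,\widetilde{F(\cdot,t)}(s)=\int P(\partial)F(u,\tau)\,\e^{-\langle s,u\rangle}\,du .
$$
By the choice of $K$, the region $D\ge\varepsilon\tau$ contributes $O(\e^{-M\tau})$. The rest of $\R^N$ is the disjoint union of the balls of radius $\varepsilon\tau$ around the points $\tau w$. On each ball we substitute (\ref{eq:near}), and by the choice of $M'$ the error is $O(\e^{-M\tau})$. Finally we extend the integral of each $P(\partial)F_{w,\gamma}$ from the ball to $\R^N$, at the same cost. We obtain
$$
P(s)\Bigl(\widetilde{F(\cdot,t)}(s)-\sum_{w\in W}\sum_{\gamma<M'}t^{-\gamma-\langle s,w\rangle}\widetilde{F_{w,\gamma}}(s)\Bigr)=O(t^{-M}),
$$
and the left side is holomorphic for $|\Re s|<K$. If $\langle e,v_I\rangle\ne0$ for all $I$, then $P(s_0+\epsilon e)$ has no zero in a small punctured disc. This completes the proof.
\end{proof}

\end{document}
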